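\documentclass[pra,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\tn}[1]{[\![ #1 ]\!]}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Classical stochasticity at finite decoherence: an optimal error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine whether a strongly dephased quantum lattice can be told apart from the classical jump process of its Pauli master equation. The lattice may consist of interacting fermions, spins or bosons with an occupation cut-off, and the observer may use quantum memory and feedback. For hopping $J$ and dephasing rate $\gamma$, we prove that the state of any phase-insensitive apparatus differs from the classical prediction by at most $C[(J/\gamma)\sqrt{N}+(J/\gamma)^2K]$ in trace distance. Here $N$ is the space-time volume that can influence the apparatus, with time counted in classical jump times, and $K$ is the number of readings. The constant is independent of the size of the lattice and of the strength of the diagonal interactions, and both terms are optimal. The proof uses a Lieb--Robinson bound whose velocity is of order $J^2/\gamma$. We then treat arbitrary couplings, and show that absorbing, counting and stroboscopic detectors all measure the classical time of first arrivals, with an explicit error.
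\end{abstract}

\maketitle

\section{Introduction}

In 1928, Pauli described the relaxation of a quantum system by random jumps between states $\ket{m}$~\cite{Pauli}. The probabilities of these states obey
\begin{equation}
\frac{dP_m}{dt}=\sum_{m'\ne m}(W_{mm'}P_{m'}-W_{m'm}P_m).
\label{eq:pauli}
\end{equation}
Decoherence theory later explained how such an equation follows from the monitoring of a system by its environment~\cite{Joos}. Perturbative derivations for strongly dephased lattices are by now standard~\cite{Poletti,Cai,Lesanovsky,Jin}.

Equation~\eqref{eq:pauli} concerns one time only, whereas Pauli's picture concerns whole trajectories. Trinh, Septembre and Nguyen~\cite{Trinh} recently stressed this difference and its importance for stochastic times. They derived eq.~\eqref{eq:pauli} for single particles, free bosons and free fermions in the ultradecoherence limit. They then argued that slow processes coupled to the system see it in a definite state, so that arrival times are well defined. Their argument rests on a separation of time scales and gives no error estimate. It leaves open which observers are slow enough, and how large a system they can watch for how long.

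Parts of this question have rigorous answers. For a fixed finite-dimensional system, strongly monitored quantum trajectories converge to a Markov jump process~\cite{Bauer,Ballesteros,Benoist}, and error bounds near the Zeno limit are available~\cite{Burgarth,Carlen}. These results are not uniform in the number of sites. Adiabatic elimination uniform in the volume was achieved by Kashyap \emph{et al.} for damped ancillas~\cite{Kashyap}, and by Lemm and M\"obus for cat-code dissipation~\cite{Lemm}. Those works control local observables at one time. Multi-time classicality has been characterised through Kolmogorov consistency~\cite{Strasberg,Milz}. Sza\'nkowski and Cywi\'nski gave exact conditions under which measurements and quantum probes see the same classical trajectory~\cite{Szankowski}. Such exact conditions generally fail when the dephasing rate is finite.

Here we bound the error of Pauli's picture for an entire experiment. Let $\eps=J/\gamma$ be the ratio of hopping to dephasing. We show that the state of an apparatus which is insensitive to the phases of the lattice differs from the classical prediction by
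\begin{equation}
D\le C\,(\eps\sqrt{N}+\eps^2K).
\label{eq:intro}
\end{equation}
The number $N$ measures the space-time volume on which the result can depend, and $K$ counts the readings. Adding up local errors would give $\eps N$ in place of $\eps\sqrt N$. The square root extends the classical regime from $N\ll\gamma/J$ to $N\ll(\gamma/J)^2$, and we show that in general it ends there. To our knowledge, neither a size-independent bound for adaptive observations nor this threshold has been obtained before.

In Section~\ref{sec:model}, we define the model and state the result. In Section~\ref{sec:cone}, we show that dephasing slows the propagation of information to a velocity of order $J^2/\gamma$. The error bound is derived in Section~\ref{sec:proof}, with one technical estimate left to Appendix~\ref{app:local}. In Section~\ref{sec:arrival}, we apply it to the time of first arrivals. In Section~\ref{sec:limits}, solvable examples show that it is optimal.

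\section{Stochastic dynamics seen by an apparatus}
\label{sec:model}

\subsection{Lattice master equation}

Consider a finite connected graph $\Lambda$ of degree at most $z\ge2$, with distance $d$. The sites carry either fermionic modes, or spins, or bosonic modes with a cut-off. The preferred basis consists of the configurations $\ket{m}$, with $n_x\ket{m}=m_x\ket{m}$ and integer $m_x$. For fermions, all Hamiltonian terms are even and all jump operators have definite parity.

The Hamiltonian is $H_D+V$. The part $H_D=\sum_Xh_X$ is diagonal, with eigenvalues $\Omega_m$. Its terms act on sets $X$ of diameter at most $r$, and their size is unrestricted. The off-diagonal part is
\begin{equation}
V=\sum_{s\in\mc S}V_s,\qquad V_{-s}=V_s^\dagger,\qquad\norm{V_s}\le J .
\end{equation}
Here $\mc S=-\mc S$ is a set of non-zero integer vectors, and $V_s\ket{m}$ is a multiple of $\ket{m+s}$. The term $V_s$ acts on a set $X_s=X_{-s}$ of diameter at most $r$ that contains the support of $s$. Each site lies in at most $z$ of the $X_s$. Ordinary hopping, correlated hopping and spin flips are all of this form.

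Every site is dephased at a rate $\gamma_x\ge\gamma$. In the Heisenberg picture, the generator of the lattice is
\begin{equation}
i[H_D,\cdot\,]+\sum_s\mc K_s+\sum_x\mc D_x+\sum_x\mc P_x ,
\label{eq:lindblad}
\end{equation}
with $\mc K_s=i[V_s,\cdot\,]$ and $\mc D_x=-\frac12\gamma_x[n_x,[n_x,\cdot\,]]$. The dissipator $\mc P_x$ describes pump and loss at $x$, with jump operators proportional to the raising and lowering operators. For an experiment of duration $t$, we put
\begin{equation}
\eps=J/\gamma,\qquad\Gamma=2J^2/\gamma,\qquad\tau=\Gamma t .
\end{equation}
Norms of superoperators are those induced by the operator norm. We assume $\norm{\mc P_x}\le\Gamma$. Stronger pump or loss can be accommodated by enlarging $J$, or by counting it as part of the apparatus below.

The associated \emph{Pauli process} is the Markov process on configurations with the pump and loss jumps and with the rates
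\begin{align}
W_{m'm}&=\frac{2\gamma_{m'-m}\abs{V_{m'm}}^2}{\abs{\zeta_{m'm}}^2},\label{eq:rates}\\
\zeta_{m'm}&=\gamma_{m'-m}-i(\Omega_{m'}-\Omega_m),\nonumber
\end{align}
where $\gamma_s=\frac12\sum_x\gamma_xs_x^2\ge\gamma/2$. Note that $W_{m'm}\le2\Gamma$. For free particles, these are the rates of Ref.~\cite{Trinh}.

\subsection{The apparatus}

The apparatus is a quantum system of any finite dimension. It has its own Lindblad generator $\mc A$, which may be arbitrarily strong. It watches a non-empty region $R\subset\Lambda$ through Lindblad generators $\mc M_j$. Each of these acts on the apparatus and on a set $R_j\subset R$ of diameter at most $r$. Both $\mc A$ and $\mc M_j$ may depend piecewise continuously on time. The total generator $\mc L$ is the sum of eq.~\eqref{eq:lindblad}, $\mc A$ and $\mc M=\sum_j\mc M_j$. The intensity of the observation is measured by
\begin{equation}
K=\sum_j\int_0^t\norm{\mc M_j}\,dt',\quad
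\kappa=\sup_{x,t'}\sum_{j:\,x\in R_j}\norm{\mc M_j}.
\end{equation}

We call the apparatus \emph{phase-insensitive} if every $\mc M_j$ commutes with all rotations $\mc U_x(\varphi)O=e^{i\varphi n_x}Oe^{-i\varphi n_x}$. This covers weak measurements of occupations, coherent probes coupled to occupations, absorption and injection, all with feedback from a quantum memory. A projective reading of one site is the limit of a short phase-insensitive pulse, which adds at most $2\pi$ to $K$. For this reason we refer to $K$ as the number of readings.

In the \emph{classical description}, the lattice always has a definite configuration. Observables are then functions $f(m)$ with values in the operators of the apparatus. They evolve with
\begin{equation}
\mc L_{\rm cl}=\mc G+\sum_x\mc P_x+\mc A+\bar{\mc M},
\end{equation}
where $\mc Gf(m)=\sum_{m'}W_{m'm}[f(m')-f(m)]$. The generator $\bar{\mc M}$ is the average of $\mc M$ over conjugation by all phase rotations. It equals $\mc M$ for a phase-insensitive apparatus.

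The meaning is simplest when the Hamiltonian and the jump operators of the coupling commute with all $n_x$. One draws a trajectory $m(t')$ of the Pauli process, replaces $n_x$ by $m_x(t')$ in the coupling, evolves the apparatus, and averages. The law of the trajectory is then the same for every such apparatus.

At the final time, the configuration in $R$ is read out, at no cost in $K$. Let $D$ be the trace distance between the quantum and the classical prediction for the joint state of this reading and the apparatus. The apparatus can store all its earlier results. Therefore $D$ bounds the total variation distance between the two laws of the complete record.

\subsection{The error bound}

From now on, $C$ and $C_0$ are constants that depend only on $z$ and $r$, and $a\lesssim b$ means $a\le Cb$. Let $\Lambda_t$ be the set of sites within the distance
\begin{equation}
\ell=C_0(1+\tau+\ln\abs{R})
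\end{equation}
of $R$, and let $N=(1+\tau)\abs{\Lambda_t}$.

\medskip\noindent\textbf{Theorem.} \emph{Let $C_0$ be sufficiently large, and let the initial state have no coherences between configurations.}

\emph{(a) For every phase-insensitive apparatus,}
\begin{equation}
D\lesssim\eps\sqrt N+\eps^2K .
\label{eq:main}
\end{equation}

\emph{(b) If moreover no element of $\mc S$ is a sum of two elements of $\mc S$, as for hopping on a bipartite lattice, then}
\begin{equation}
D\lesssim\eps^2(N+K).
\label{eq:bipartite}
\end{equation}

\emph{(c) For an arbitrary apparatus,}
\begin{equation}
D\lesssim\eps\sqrt N+(\eps+\kappa/\gamma)K .
\label{eq:general}
\end{equation}

\emph{For an arbitrary initial state, whose diagonal part is used in the classical description, (a) and (b) hold with $\eps\abs{\Lambda_t}$ added to the right-hand side.}
\medskip

For a fixed region $R$ in a $k$-dimensional lattice, $N$ is at most of order $(1+\tau)^{k+1}$, however large the lattice is. If the whole lattice is watched, then $N=(1+\tau)\abs{\Lambda}$. The bounds (a) and (b) do not involve $\kappa$, so by continuity they also hold for instantaneous readings.

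Since $D\le1\le N$, it suffices to prove the theorem for $\eps$ below a constant $\eps_0$ that depends on $z$ and $r$. We assume this in the following.

\section{The light cone at strong decoherence}
\label{sec:cone}

\subsection{Decay of the coherences}

For $Z\subset\Lambda$ and an integer vector $\sigma$, let $\Pi^Z_\sigma$ keep those matrix elements $O_{m'm}$ for which $m'-m=\sigma$ on $Z$. This projection is a Fourier coefficient of the rotations $\mc U_x(\varphi)$ with $x\in Z$. It is therefore a contraction, and $\Pi^Z_\sigma\mc K_s=\mc K_s\Pi^Z_{\sigma-s}$. We write $\Delta_Z=\Pi^Z_0$ and $\Delta=\Delta_\Lambda$.

Let $\mc E_x$ be the average over conjugation by the Weyl (generalised Pauli) operators at $x$. For fermions, one uses the identity, the two Majorana operators at $x$ and their product. The $\mc E_x$ are contractions which commute with each other, with every $\Delta_Z$, and with every term of $\mc L$ that does not act on $x$. The operator $\mc E_xO$ commutes with all operators at $x$. Hence
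\begin{equation}
\begin{split}
\norm{\mc K_sO}&\le2J\sum_{x\in X_s}\norm{(1-\mc E_x)O},\\
\norm{\mc P_xO}&\le\Gamma\norm{(1-\mc E_x)O}.
\end{split}
\label{eq:local}
\end{equation}

The map $e^{u\mc D_x}$ averages $\mc U_x(\varphi)$ with the probability density $p(\varphi)=\sum_ke^{-\gamma_xuk^2/2+ik\varphi}$ relative to $d\varphi/2\pi$. Bounding the mean of $\abs{p-1}$ by $2$ and by its root mean square, one finds
\begin{align}
\norm{e^{u\mc D_x}(1-\Delta_x)}&\le\min\Big\{2,\Big(2\sum_{k\ge1}e^{-\gamma uk^2}\Big)^{1/2}\Big\}\nonumber\\
&\le4e^{-\gamma u/2}.
\label{eq:heat}
\end{align}
Now let $\mc L'$ be a Lindblad generator that commutes with $\mc U_x$, and thus with $\mc D_x$. Suppose that
\begin{equation}
\dot y=(\mc D_x+\mc L')y+g,\qquad\Delta_xy=\Delta_xg=0 .
\end{equation}
The propagator factorises, and the factor generated by $\mc L'$ is a contraction. With the notation $\tn{y}=\int_0^t\norm{y(u)}du$, Duhamel's formula gives
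\begin{equation}
\begin{split}
\norm{y(u)}&\le4\norm{y(0)}+\frac8\gamma\sup_{u'\le u}\norm{g(u')},\\
\tn{y}&\le\frac8\gamma\big(\norm{y(0)}+\tn{g}\big).
\end{split}
\label{eq:damping}
\end{equation}
The size of $\mc L'$ plays no role. This is why the lattice size, the diagonal energies and the internal speed of the apparatus drop out of our estimates.

\subsection{Propagation of information}

Let $O(0)$ be an even operator on $R$ and the apparatus, with $\norm{O(0)}\le1$. Its Heisenberg evolution solves $\dot O=\mc L(t-u)O$ for $0\le u\le t$, and $\norm{O(u)}\le1$. In analogy with the theory of classical interacting particle systems~\cite{Liggett}, we measure its dependence on the site $x$ by
\begin{equation}
\beta_x(u)=\sup_{u'\le u}\norm{(1-\mc E_x)O(u')}\le2 .
\end{equation}

Apply eq.~\eqref{eq:damping} to $y=(1-\Delta_x)O$, treating the terms $\mc K_s$ with $s_x\ne0$ as the source. With eq.~\eqref{eq:local}, this gives
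\begin{equation}
\norm{(1-\Delta_x)O(u)}\lesssim\eps\sum_{d(x,x')\le r}\beta_{x'}(u).
\label{eq:coherence}
\end{equation}
This holds for all $x\notin R$. It also holds for $x\in R$ if $O(0)$ is diagonal and the apparatus is phase-insensitive.

Next, take a site $x$ with $d(x,R)>r$, and let $Z$ be the ball of radius $r$ around it. Consider $a=(1-\mc E_x)\Delta_ZO$, which vanishes at $u=0$. The terms of $\mc L$ are of three kinds.
\begin{enumerate}
\item The term $\mc D_x$ and the commutators with $h_X$, $X\ni x$, are annihilated by $\Delta_Z$.
\item The term $\mc P_x$ and the $\mc K_s$ with $s\ne0$ on $Z$ are treated as sources. If $s_{x'}\ne0$ for a site $x'\in Z$, then $\Delta_Z\mc K_sO=\Delta_Z\mc K_s(1-\Delta_{x'})O$. By eq.~\eqref{eq:coherence}, this source is only of order $J\eps=\Gamma/2$.
\item The remaining terms do not act on $x$ and commute with $\Delta_Z$. They form a Lindblad generator, which propagates $a$ contractively.
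\end{enumerate}
Consequently, $\norm{a(u)}\lesssim\Gamma\int_0^u\sum_{d(x,x')\le2r}\beta_{x'}$. The difference $(1-\mc E_x)O-a=(1-\mc E_x)(1-\Delta_Z)O$ is bounded by eq.~\eqref{eq:coherence}. Together,
\begin{equation}
\beta_x(u)\lesssim\sum_{d(x,x')\le2r}\Big[\eps\beta_{x'}(u)+\Gamma\int_0^u\beta_{x'}\Big].
\end{equation}
For $d(x,R)\le r$, we use $\beta_x\le2$. The function $B(u)=\max_x(2z)^{d(x,R)}\beta_x(u)$ then satisfies $B\le C+C\eps B+C\Gamma\int_0^uB$. Choosing $\eps_0$ so that $C\eps_0\le1/2$ and using Gr\"onwall's lemma, one arrives at
\begin{equation}
\beta_x(t)\le Ce^{C\Gamma t}(2z)^{-d(x,R)}.
\label{eq:cone}
\end{equation}

For an operator $A_x$ at $x$, one has $\norm{[O(t),A_x]}\le2\norm{A_x}\beta_x(t)$. Equation~\eqref{eq:cone} is thus a Lieb--Robinson bound with a velocity of order $J^2/\gamma$, independent of $H_D$. The general bound for Lindblad dynamics~\cite{Poulin} gives a velocity at least of order $J$. Its cone diverges as $\eps\to0$ at fixed $\tau$, a difficulty also met in Ref.~\cite{Kashyap}. Suppression of the velocity by noise of depolarising type was shown in Refs.~\cite{Burrell,Descamps}. Pure dephasing differs in that it does not damp the occupations at all.

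At most $\abs{R}z^k$ sites lie at distance $k$ from $R$. For large enough $C_0$, eq.~\eqref{eq:cone} therefore gives
\begin{equation}
\sum_{d(x,R)>\ell-4r}\beta_x(t)\le\frac1{1+\tau},\quad\sum_x\beta_x(t)\lesssim\abs{\Lambda_t}.
\label{eq:tail}
\end{equation}

\section{Emergence of the classical process}
\label{sec:proof}

\subsection{Elimination of the coherences}

Assume that the apparatus is phase-insensitive. The distance $D$ is half the largest difference between the two predictions for a Hermitian, diagonal $O(0)$ on $R$ and the apparatus, with $\norm{O(0)}\le1$. Fix such an observable and put $f=\Delta O$. Then $f$ is Hermitian, $\norm f\le1$, and
\begin{equation}
\dot f=\Big(\sum_x\mc P_x+\mc A+\mc M\Big)f+\sum_s\Delta\mc K_{-s}O .
\end{equation}

The last sum involves the coherences. Let $\mc R$ divide each off-diagonal matrix element $O_{m'm}$ by $\zeta_{m'm}$. The first two orders of adiabatic elimination are
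\begin{equation}
c^{(1)}=\mc R\sum_s\mc K_sf,\qquad
c^{(2)}=\mc R\!\!\sum_{s'+s''\in\mc S}\!\!\mc K_{s'}\mc R\mc K_{s''}f ,
\end{equation}
where $s',s''\in\mc S$. In Appendix~\ref{app:local}, we prove that
\begin{equation}
\begin{split}
\sum_s\Delta\mc K_{-s}O&=\Delta\,i[V,c^{(1)}+c^{(2)}]+F_4,\\
\tn{F_4}&\lesssim\eps^2(N+K).
\end{split}
\label{eq:elimination}
\end{equation}
The remainder grows only linearly with the volume. This is possible because the proof never expands in hopping terms far from the coherence being eliminated.

The first order has the matrix elements
\begin{equation}
c^{(1)}_{m'm}=-i\frac{V_{m'm}}{\zeta_{m'm}}[f(m')-f(m)].
\label{eq:first}
\end{equation}
Since $1/\zeta_{m'm}+1/\zeta_{mm'}=2\gamma_{m'-m}/\abs{\zeta_{m'm}}^2$, it gives $\Delta\,i[V,c^{(1)}]=\mc Gf$. Writing $F_3=\Delta\,i[V,c^{(2)}]$, we have
\begin{equation}
\dot f=\mc L_{\rm cl}f+F,\qquad F=F_3+F_4 .
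\label{eq:closed}
\end{equation}

The term $F_3$ is of order $\eps\Gamma$ per site, but it has a useful structure. One has
\begin{equation*}
c^{(2)}_{m'm}=\frac{i}{\zeta_{m'm}}\sum_{m''}\big(V_{m'm''}c^{(1)}_{m''m}-c^{(1)}_{m'm''}V_{m''m}\big)
\end{equation*}
for $m'-m\in\mc S$. Thus $F_3(m)$ is a sum over triangles $m,m',m''$ of configurations whose differences lie in $\mc S$. Up to phases, each triangle contributes terms of the two types
\begin{equation}
v\,\frac{f(m'')-f(m)}{\abs{\zeta_{m'm}\zeta_{m''m}}},\qquad
v\,\frac{f(m')-f(m'')}{\abs{\zeta_{m'm}\zeta_{m'm''}}},
\end{equation}
where $v=\abs{V_{mm'}V_{m'm''}V_{m''m}}$. In the second type, we write the numerator as $[f(m')-f(m)]-[f(m'')-f(m)]$. The inequality $\gamma_{s+s'}\le2(\gamma_s+\gamma_{s'})$ implies $\abs{\zeta_{m''m}}\le2(\abs{\zeta_{m'm}}+\abs{\zeta_{m'm''}})$, and hence
\begin{equation}
\frac1{\abs{\zeta_{m'm}\zeta_{m'm''}}}\le\frac{8}{\gamma\abs{\zeta_{m''m}}}.
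\end{equation}
In every term, the difference $f(m+s)-f(m)$ therefore has a coefficient of at most $C\Gamma\abs{V_{m+s,m}/\zeta_{m+s,m}}$. Each pair $m,m+s$ belongs to at most $C$ triangles. Using $W_{m'm}\ge\gamma\abs{V_{m'm}/\zeta_{m'm}}^2$, we obtain
\begin{equation}
\begin{split}
F_3(m)&=\sum_sw_s(m)[f(m+s)-f(m)],\\
\abs{w_s(m)}&\lesssim\eps\sqrt{\Gamma W_{m+s,m}} .
\end{split}
\label{eq:gradient}
\end{equation}
So $F_3$ acts like a small change of the rates of jumps that are already allowed.

\subsection{Accumulation of the errors}

Let $\sum_m\ket m\bra m\otimes\varrho_m$ be the state of the classical description at the time $t-u$, and let $\mean{\cdot}_u$ be the expectation in this state. The quantum prediction is $\mean{f(t)}_t$, because the initial state is diagonal. The classical prediction is $\mean{f(0)}_0$. By eq.~\eqref{eq:closed}, their difference is
\begin{equation}
\mean{f(t)}_t-\mean{f(0)}_0=\int_0^t\mean{F}_u\,du .
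\label{eq:duhamel}
\end{equation}
Under the condition of part (b), there are no triangles and $F_3=0$. Equation~\eqref{eq:bipartite} then follows from eq.~\eqref{eq:elimination}.

For part (a), consider the fluctuation of $f$ caused by the jumps,
\begin{equation}
Q=\int_0^t\!du\sum_{m,m'}W_{m'm}\Tr\varrho_m[f(m')-f(m)]^2 .
\end{equation}
Every Lindblad generator satisfies $\mc L'(f^2)\ge f\mc L'(f)+\mc L'(f)f$~\cite{Lindblad}. For $\mc G$, the expectation of the difference between the two sides is exactly the integrand of $Q$. Differentiating $\mean{f^2}_u$ and integrating again, one finds
\begin{equation}
Q\le1+2\int_0^t\abs{\mean{fF}_u}\,du .
\label{eq:variance}
\end{equation}

We bound eqs.~\eqref{eq:duhamel} and~\eqref{eq:variance} together. Let $h$ stand for either $1$ or $f$, and split the sum in eq.~\eqref{eq:gradient} in two. At most $z\abs{\Lambda_t}$ of the sets $X_s$ meet $\Lambda_t$. For these terms, we use
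\begin{equation*}
\abs{\Tr\varrho_mh(m)\nabla f}\le(\Tr\varrho_m)^{1/2}\big(\Tr\varrho_m(\nabla f)^2\big)^{1/2},
\end{equation*}
with $\nabla f=f(m+s)-f(m)$. The Cauchy--Schwarz inequality in $m$, $s$ and $u$ then bounds their contribution by $C\eps\sqrt{\tau\abs{\Lambda_t}Q}$. For the other terms, $\abs{w_s}\lesssim\eps\Gamma$ and $\norm{\nabla f}\le2\sum_{x\in X_s}\beta_x(t)$. By eq.~\eqref{eq:tail}, they contribute at most $C\eps$. Including $F_4$,
\begin{equation}
\int_0^t\abs{\mean{hF}_u}\,du\lesssim\eps\sqrt{NQ}+\eps+\eps^2(N+K).
\label{eq:both}
\end{equation}

We may assume $\eps^2N\le1$ and $\eps^2K\le1$, since otherwise eq.~\eqref{eq:main} is trivial. With $h=f$, eqs.~\eqref{eq:variance} and~\eqref{eq:both} give $Q\lesssim1+\sqrt Q$, so that $Q\lesssim1$. With $h=1$, and since $\eps^2N\le\eps\sqrt N$, they give eq.~\eqref{eq:main}.

The origin of the square root is now visible. A bounded observable cannot depend strongly on all jumps at once, because its total variance is at most one.

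\subsection{Initial coherences and general couplings}

If the initial state has coherences, replacing $O(t)$ by $f(t)$ costs at most $\sum_x\norm{(1-\Delta_x)O(t)}$. By eqs.~\eqref{eq:coherence} and~\eqref{eq:tail}, this is at most $C\eps\abs{\Lambda_t}$, as stated in the theorem.

For part (c), we compare the coupling $\mc M$ with $\bar{\mc M}$. The latter is phase-insensitive, has the same classical description, and satisfies $\norm{\bar{\mc M}_j}\le\norm{\mc M_j}$. Let the state $\bar\rho$ evolve with $\bar{\mc M}$, and the observable $O$ with $\mc M$. The two quantum predictions differ by
\begin{equation}
\sum_j\int_0^t\Tr\big[\bar\rho(t-u)(\mc M_j-\bar{\mc M}_j)O(u)\big]du .
\end{equation}
Since $\Delta_{R_j}(\mc M_j-\bar{\mc M}_j)\Delta_{R_j}=0$, the integrand is at most
\begin{equation}
2\norm{\mc M_j}\big(\norm{(1-\Delta_{R_j})\bar\rho}_1+\norm{(1-\Delta_{R_j})O}\big).
\end{equation}
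The estimate~\eqref{eq:damping} holds equally for states in the trace norm, and gives $\norm{(1-\Delta_x)\bar\rho}_1\lesssim\eps$. For $O$, we move the couplings acting on $x$ into the source as well, and get $\norm{(1-\Delta_x)O}\lesssim\eps+\kappa/\gamma$. The difference is thus at most $C(\eps+\kappa/\gamma)K$. Together with part (a), this proves eq.~\eqref{eq:general} and completes the proof of the theorem.

\section{Time of first arrivals}
\label{sec:arrival}

\subsection{Independence of the detector}

Let $\mc B$ be a set of configurations defined by the occupations in a region $R$ of diameter at most $r$. The lattice starts in a mixture of configurations outside $\mc B$. Let $T$ be the time at which the Pauli process first enters $\mc B$. The time for which a local pattern persists is a special case. In general, quantum arrival times depend on how they are measured~\cite{Muga}. We show that here they do not, within a controlled error.

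Consider a phase-insensitive detector on $R$ that clicks once, at a time $T_{\rm d}$, and stores the click. We require two properties of it in the classical description.
\begin{enumerate}
\item Before $T$, it neither clicks nor changes the configuration.
\item Whatever happened up to $T$, the probability that the next interval of length $u$ contains neither a click nor a jump of the Pauli process in $R$ is at most $G(u)$.
\end{enumerate}
We call $\delta=\int_0^\infty G(u)du$ its response time. An absorber of rate $1/\delta$ on a target site has $G(u)=e^{-u/\delta}$, and so does a non-destructive counter of that rate. Projective readings at intervals $\delta$ have $G(u)=1$ for $u<\delta$ and $0$ afterwards. These detectors have $K\lesssim t/\delta$, which we assume below.

The total rate of Pauli jumps that change an occupation in $R$ is at most some $\Gamma_0\lesssim\Gamma$. In particular, the density of $T$ is at most $\Gamma_0$. Classically, $T_{\rm d}\ge T$, and the event $T\le t<T_{\rm d}$ can occur in two ways. A further jump in $R$ may precede the click, which has probability at most $\Gamma_0\int G$. Otherwise there is neither a jump nor a click between $T$ and $t$. Integrating $G(t-T)$ against the density of $T$, this also has probability at most $\Gamma_0\int G$. The two classical distribution functions thus differ by at most $2\Gamma_0\delta$.

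Combining this with eq.~\eqref{eq:main}, the click time of the actual quantum experiment satisfies
\begin{equation}
\abs{P_{\rm q}(T_{\rm d}\le t)-P(T\le t)}\lesssim\eps\sqrt N+\frac{\tau}{\gamma\delta}+\Gamma\delta .
\label{eq:arrival}
\end{equation}
The second term is the Zeno effect of the detector, whose suppression by decoherence was discussed for a free particle in Ref.~\cite{Bedingham}. The third term is its finite resolution. For $\eps^2N\ll1$, all detectors in the window
\begin{equation}
\tau/\gamma\ll\delta\ll1/\Gamma
\end{equation}
measure the same distribution, namely the classical one. For $\delta=\sqrt\tau/J$, the whole error is at most $C\eps\sqrt N$.

\subsection{One-dimensional chain}

Consider the initially empty chain of Ref.~\cite{Trinh}. It has sites $0,\dots,L$, single-particle jump rate $\Gamma$, and a pump of rate $\eta$ at site $0$, with $\eta/\Gamma$ fixed. The detector is placed at site $L$. The chain is bipartite, so eq.~\eqref{eq:bipartite} applies. For fermions, the error in eq.~\eqref{eq:arrival} is at most a constant times
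\begin{equation}
\eps^2(1+\tau)(L+1)+\frac{\tau}{\gamma\delta}+\Gamma\delta .
\end{equation}
On the diffusive scale $\tau\sim L^2$, and with $\delta=\sqrt\tau/J$, this is small for $L\ll(\gamma/J)^{2/3}$. The classical arrival distributions simulated in Ref.~\cite{Trinh} are then predictions for each of the detectors above.

For bosons, the cut-off can be removed on this chain. Truncate every mode at $M$ particles. The truncation has no effect as long as fewer than $M$ particles have been injected. After $k$ injections, the rate of the next one is at most $\eta(k+1)$, in the quantum jump expansion as well as classically. By comparison with the Yule process, $M$ or more injections have probability at most $(1-e^{-\eta t})^M$.

In the truncated model, $J$ is replaced by $MJ$, and $K\lesssim Mt/\delta$. For large $M$, the total error is therefore at most a constant times
\begin{multline}
M^4\eps^2(1+\tau)(L+1)+M^3\frac{\tau}{\gamma\delta}\\+M^2\Gamma\delta+(1-e^{-\eta t})^M .
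\end{multline}
Take $\delta=1/J$, and let $M$ be a large multiple of $\ln(1/\eps)$. At fixed $L$ and $\tau$, the error for the untruncated bosonic chain is then $O(\eps\ln^3(1/\eps))$.

\section{Limits of classical stochasticity}
\label{sec:limits}

\subsection{Large volumes and long times}

Consider one fermion on three sites $\mu=0,1,2$, counted modulo $3$. Let $V_{\mu+1,\mu}=iJ$, $H_D=0$ and $\gamma_\mu=\gamma$, and let the particle start at site $0$. The density matrix stays real. With $p_\mu=\rho_{\mu\mu}$ and $c_\mu=\rho_{\mu+1,\mu}$,
\begin{equation}
\begin{split}
\dot p_\mu&=2J(c_{\mu-1}-c_\mu),\\
\dot c_\mu&=J(p_\mu-p_{\mu+1}+c_{\mu+1}-c_{\mu-1})-\gamma c_\mu .
\end{split}
\end{equation}
The Fourier component $\hat p=\sum_\mu e^{2\pi i\mu/3}p_\mu$ then solves
\begin{equation}
\ddot{\hat p}+(\gamma+i\sqrt3J)\dot{\hat p}+6J^2\hat p=0,
\end{equation}
with $\hat p(0)=1$ and $\dot{\hat p}(0)=0$. At $\tau=1$, this gives $\hat p=e^{-3}(1+3\sqrt3\,i\eps)+O(\eps^2)$, or
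\begin{equation}
p_1-p_2=6e^{-3}\eps+O(\eps^2).
\end{equation}
The Pauli process has $p_1=p_2$.

Take $M$ uncoupled copies along a chain and read all of them at $\tau=1$. Then $N=6M$ and $K=0$. Let $S$ be the number of particles found at site $1$ minus the number found at site $2$, and let $\theta=M^{-1/2}$. Classically, $\mean{\sin\theta S}=0$. In the quantum system, $\mean{\sin\theta S}=\operatorname{Im}\phi^M$, where
\begin{equation}
\phi=1-(p_1+p_2)(1-\cos\theta)+i(p_1-p_2)\sin\theta .
\end{equation}
As $\operatorname{Re}\phi\ge1-1/(2M)$, one has $\abs{\phi}^M\ge1/2$. For small $\eps$, the phase $M\arg\phi$ lies between two positive multiples of $\eps\sqrt M$. Hence $D\gtrsim\eps\sqrt M$ while $\eps\sqrt M$ is below a small constant. Discarding copies cannot increase $D$, so for all $M$,
\begin{equation}
D\gtrsim\min\{1,\eps\sqrt N\}.
\end{equation}
By Chebyshev's inequality for $S$, one even has $D\to1$ as $\eps\sqrt N\to\infty$.

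The same happens in time. Read a single triangle $M$ times at intervals $1/\Gamma$, so that $N$ and $K$ are of order $M$. The successive displacements are independent and have the law just computed. The first term of eq.~\eqref{eq:main} is thus optimal in the volume and in the duration separately.

\subsection{Strong observation}

Consider one particle on two sites with hopping $J$, equal energies and $\gamma_\mu=\gamma$, starting on one of the sites. The population difference obeys $\ddot p+\gamma\dot p+4J^2p=0$, so that $p=e^{-4J^2t/\gamma}+O(\eps^2)$.

An apparatus that measures both occupations at a rate $\kappa\le\gamma$ replaces $\gamma$ by $\gamma+\kappa$. It leaves the classical description unchanged. At $\tau=1$, the two predictions differ by an amount of order $\kappa/\gamma$, up to $O(\eps^2)$. Since $K$ is of order $\kappa/\Gamma$, this is of order $\eps^2K$. The second term of eq.~\eqref{eq:main} is therefore optimal too.

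A phase-sensitive coupling can instead replace $J$ by $J+\kappa$, again with no change in the classical description. For $\kappa\le J$ and $\tau=1$, the difference is of order $\kappa/J$, that is, of order $\eps K$. For $J\ll\kappa\ll\gamma$ and $t=\gamma/\kappa^2$, it is of order one, as is $\kappa K/\gamma$, while $\eps K$ is small. Both additional terms in eq.~\eqref{eq:general} are thus needed.

In particular, being slower than the decoherence does not make an observer harmless. At fixed $\tau$, a coupling $\kappa\ll\gamma$ suffices when it is phase-insensitive. A general coupling must satisfy $\kappa\ll J$.

\section{Conclusion}

We have shown that a strongly dephased lattice acts on any sufficiently weak apparatus as the Pauli process would. This turns the definite-state argument of Ref.~\cite{Trinh} into a theorem, which also covers interactions, arbitrarily large lattices and adaptive quantum observers. For phase-insensitive observers, the classical picture holds while the observed space-time volume and the number of readings are small compared with $(\gamma/J)^2$. Examples show that it can fail as soon as either exceeds this value. In the classical regime, the time of first arrivals does not depend on the detector, within the error~\eqref{eq:arrival}.

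The statement is operational: it concerns the records of experiments, and does not say why a single outcome occurs. Its optimality refers to the worst case, and particular models can remain classical for longer. We have also assumed finite-range terms and Markovian dephasing. Bosons without a cut-off were treated only on a finite chain. A bound for them that is uniform in the volume, and an extension to environments with memory, remain open.

\appendix

\section{Local elimination of the coherences}
\label{app:local}

We prove eq.~\eqref{eq:elimination}. The apparatus is phase-insensitive and $O(0)$ is diagonal, so eq.~\eqref{eq:coherence} holds at every site.

Fix $s\in\mc S$. Let $Y$ and $Z$ be the sets of sites within the distances $2r$ and $3r$ of $X_s$. A \emph{decomposition} of $s$ is a pair $s',s''\in\mc S$ with $s'+s''=s$. At a site where $s$ is non-zero, one member of the pair is non-zero, so its set $X$ lies within $r$ of $X_s$. The set of the other member then lies within $2r$. Hence $X_{s'},X_{s''}\subset Y$, and there are at most $C$ decompositions.

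We split the generator as
\begin{equation}
\mc L=\mc L_{\rm in}+\mc L_{\rm out}+{\sum_{s'}}'\mc K_{s'}+\mc N .
\end{equation}
The primed sum runs over those $s'$ that do not vanish on $Z$. The part $\mc N$ collects the $\mc P_x$ and $\mc M_j$ that act on a site of $Z$. The part $\mc L_{\rm in}$ consists of the $\mc D_x$ with $x\in Y$ and the commutators with those $h_X$ for which $X$ meets $Y$. It involves only the operators $n_x$ with $x\in Z$.

The rest, $\mc L_{\rm out}$, is a Lindblad generator that commutes with the phase rotations in $Z$. None of its terms acts on $Y$. Indeed, if $X_{s'}$ meets $Y$, then $X_{s'}\subset Z$, and $s'$ belongs to the primed sum. It follows that $\mc L_{\rm out}$ commutes with $\mc L_{\rm in}$, and with every $\mc K_\sigma$ for which $X_\sigma\subset Y$. For such $\sigma\in\mc S$, define
\begin{equation}
\mc R_\sigma=\int_0^\infty e^{u\mc L_{\rm in}}\Pi^Z_\sigma\,du .
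\end{equation}
By eq.~\eqref{eq:heat}, $\norm{\mc R_\sigma}\le8/\gamma$. Moreover, $\mc L_{\rm in}\mc R_\sigma=-\Pi^Z_\sigma$, and $\mc R_\sigma$ commutes with $\mc L_{\rm out}$. On matrix elements with $m'-m=\sigma$ on all of $\Lambda$, it acts as $\mc R$.

The components $\xi_\sigma=\Pi^Z_\sigma O$, where $\sigma$ matters only on $Z$, satisfy
\begin{equation}
\dot\xi_\sigma=(\mc L_{\rm in}+\mc L_{\rm out})\xi_\sigma+{\sum_{s'}}'\mc K_{s'}\xi_{\sigma-s'}+\mc N\xi_\sigma .
\label{eq:components}
\end{equation}
For $\sigma\ne0$, we have $\xi_\sigma(0)=0$. In that case eq.~\eqref{eq:damping} applies to the generator $\mc L_{\rm in}+\mc L_{\rm out}$, with any $x\in Z$ such that $\sigma_x\ne0$. Put
\begin{equation}
\begin{split}
b&=\sum_{d(x,X_s)\le4r}\beta_x(t)\lesssim1,\\
A&=(1+\tau)b+\sum_{j:\,R_j\cap Z\ne\emptyset}\int_0^t\norm{\mc M_j}\,dt' .
\end{split}
\end{equation}
For $\sigma\ne0$ and $s'$ in the primed sum, eqs.~\eqref{eq:local} and~\eqref{eq:coherence} give
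\begin{equation}
\begin{aligned}
\norm{\xi_\sigma}&\lesssim\eps b,&\quad\norm{\mc K_{s'}\xi_0}&\lesssim Jb,\\
\tn{\mc N\xi_\sigma}&\lesssim\eps A,&\tn{\mc N\xi_0}&\lesssim A .
\end{aligned}
\label{eq:basic}
\end{equation}
In particular, $\tn{\mc K_{s'}\xi_\sigma}\lesssim J\eps bt\lesssim A$ for $\sigma\ne0$. We now proceed in four steps.

\emph{Diagonal part.} Since $\mc L_{\rm in}\xi_0=0$, eqs.~\eqref{eq:components} and~\eqref{eq:basic} give
\begin{equation}
\dot\xi_0=\mc L_{\rm out}\xi_0+g_0,\qquad\tn{g_0}\lesssim A .
\label{eq:step0}
\end{equation}

\emph{Coherences not created by a single hop.} Suppose that $\sigma\ne0$ does not agree on $Z$ with any element of $\mc S$. Then $\xi_0$ does not occur in eq.~\eqref{eq:components}, and the source has $\tn{\cdot}\lesssim A$. By eq.~\eqref{eq:damping},
\begin{equation}
\tn{\xi_\sigma}\lesssim A/\gamma .
\label{eq:step1}
\end{equation}

\emph{First order.} Let $\sigma\in\mc S$ with $X_\sigma\subset Y$, and put $y_\sigma=\xi_\sigma-\mc R_\sigma\mc K_\sigma\xi_0$. The commutation relations above and eq.~\eqref{eq:step0} give
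\begin{multline}
\dot y_\sigma=(\mc L_{\rm in}+\mc L_{\rm out})y_\sigma+{\sum_{s'\ne\sigma}}'\mc K_{s'}\xi_{\sigma-s'}\\
+\mc N\xi_\sigma-\mc R_\sigma\mc K_\sigma g_0 .
\end{multline}
If $s'$ agreed with $\sigma$ on $Z$, then $X_{s'}$ would meet $Y$ and lie in $Z$, so that $s'=\sigma$. Hence $\xi_0$ does not occur in the sum, and the source has $\tn{\cdot}\lesssim A$. Since $\norm{y_\sigma(0)}\lesssim\eps b$,
\begin{equation}
\tn{y_\sigma}\lesssim A/\gamma .
\label{eq:step2}
\end{equation}

\emph{Second order.} Define
\begin{equation}
\mc T=\mc R_s\mc K_s+\sum_{s'+s''=s}\mc R_s\mc K_{s'}\mc R_{s''}\mc K_{s''},
\end{equation}
which has norm at most $C\eps$, and put $y=\xi_s-\mc T\xi_0$. In the same way,
\begin{multline}
\dot y=(\mc L_{\rm in}+\mc L_{\rm out})y+\sum_{s'+s''=s}\mc K_{s'}y_{s''}\\
+{\sum_{s'}}''\mc K_{s'}\xi_{s-s'}+\mc N\xi_s-\mc Tg_0 .
\label{eq:second}
\end{multline}
The double prime omits from the primed sum $s'=s$ and the members of decompositions.

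For the remaining $s'$, the vector $s-s'$ is non-zero on $Z$, as in the previous step. We claim that it does not agree on $Z$ with any $s''\in\mc S$. Otherwise $s=s'+s''$ on $Z$, and both $s'$ and $s''$ are non-zero on $Z$. One of them is non-zero at a site of $X_s$, so it is supported within $r$ of $X_s$. The other is then non-zero at a site within $r$ of $X_s$, so it is supported in $Y$. Thus $s=s'+s''$ on all of $\Lambda$, which was excluded.

Equations~\eqref{eq:basic}--\eqref{eq:step1} and~\eqref{eq:step2} now show that every source term in eq.~\eqref{eq:second} has $\tn{\cdot}\lesssim\eps A$. Also $\norm{y(0)}\lesssim\eps b\le\eps A$. By eq.~\eqref{eq:damping}, $\tn{y}\lesssim\eps A/\gamma$, and therefore
\begin{equation}
\tn{\Delta\mc K_{-s}y}\lesssim\eps^2A .
\label{eq:step3}
\end{equation}

The map $\mc K_{-s}\mc T$ commutes with all phase rotations, and $\Delta\xi_0=f$. Hence
\begin{equation}
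\Delta\mc K_{-s}O=\Delta\mc K_{-s}\xi_s=\mc K_{-s}\mc Tf+\Delta\mc K_{-s}y .
\end{equation}
Summed over $s$, the first term is $\Delta\,i[V,c^{(1)}+c^{(2)}]$, and the second defines $F_4$. Each site contributes to $b$, and each coupling $\mc M_j$ to $A$, for at most $C$ values of $s$. By eq.~\eqref{eq:tail}, the sum of $A$ over $s$ is at most $C(N+K)$. With eq.~\eqref{eq:step3}, this proves eq.~\eqref{eq:elimination}.

\begin{thebibliography}{99}
\bibitem{Pauli} W. Pauli, in \emph{Probleme der modernen Physik}, edited by P. Debye (Hirzel, Leipzig, 1928).
\bibitem{Joos} E. Joos \emph{et al.}, \emph{Decoherence and the Appearance of a Classical World in Quantum Theory}, 2nd ed. (Springer, Berlin, 2003).
\bibitem{Poletti} D. Poletti, J.-S. Bernier, A. Georges, and C. Kollath, Phys. Rev. Lett. \textbf{109}, 045302 (2012).
\bibitem{Cai} Z. Cai and T. Barthel, Phys. Rev. Lett. \textbf{111}, 150403 (2013).
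\bibitem{Lesanovsky} I. Lesanovsky and J. P. Garrahan, Phys. Rev. Lett. \textbf{111}, 215305 (2013).
\bibitem{Jin} D. Bernard, T. Jin, and O. Shpielberg, Transport in quantum chains under strong monitoring, arXiv:1802.05048.
\bibitem{Trinh} X. D. Trinh, I. Septembre, and H.-C. Nguyen, The emergence of classical stochasticity, arXiv:2602.04633.
\bibitem{Bauer} M. Bauer, D. Bernard, and A. Tilloy, Computing the rates of measurement-induced quantum jumps, arXiv:1410.7231.
\bibitem{Ballesteros} M. Ballesteros, N. Crawford, M. Fraas, J. Fr\"ohlich, and B. Schubnel, Perturbation theory for weak measurements in quantum mechanics, I, arXiv:1709.03149.
\bibitem{Benoist} T. Benoist, C. Bernardin, R. Chetrite, R. Chhaibi, J. Najnudel, and C. Pellegrini, Emergence of jumps in quantum trajectories via homogenization, arXiv:2103.01916.
\bibitem{Burgarth} D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, and K. Yuasa, Generalized adiabatic theorem and strong-coupling limits, arXiv:1807.02036.
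\bibitem{Carlen} E. A. Carlen, D. A. Huse, and J. L. Lebowitz, Boundary-driven quantum systems near the Zeno limit: steady states and long-time behavior, arXiv:2512.12825.
\bibitem{Kashyap} V. Kashyap, G. Styliaris, S. Mouradian, J. I. Cirac, and R. Trivedi, Accuracy guarantees and quantum advantage in analogue open quantum simulation with and without noise, arXiv:2404.11081.
\bibitem{Lemm} M. Lemm and T. M\"obus, Dissipation-enabled operator-norm locality bounds for Bose--Hubbard Hamiltonians, arXiv:2610.01669.
\bibitem{Strasberg} P. Strasberg and M. Garc\'ia D\'iaz, Classical quantum stochastic processes, arXiv:1905.03018.
\bibitem{Milz} S. Milz \emph{et al.}, When is a non-Markovian quantum process classical?, arXiv:1907.05807.
\bibitem{Szankowski} P. Sza\'nkowski and \L. Cywi\'nski, Objectivity of classical quantum stochastic processes, Quantum \textbf{8}, 1390 (2024).
\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, New York, 1985).
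\bibitem{Poulin} D. Poulin, Lieb--Robinson bound and locality for general Markovian quantum dynamics, arXiv:1003.3675.
\bibitem{Burrell} C. K. Burrell, J. Eisert, and T. J. Osborne, Phys. Rev. A \textbf{80}, 052319 (2009).
\bibitem{Descamps} B. Descamps, Asymptotically decreasing Lieb--Robinson velocity for a class of dissipative quantum dynamics, arXiv:1305.6888.
\bibitem{Lindblad} G. Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976).
\bibitem{Muga} J. G. Muga, R. Sala Mayato, and \'I. L. Egusquiza (eds.), \emph{Time in Quantum Mechanics}, 2nd ed. (Springer, Berlin, 2008).
\bibitem{Bedingham} D. J. Bedingham and J. J. Halliwell, Classical limit of the quantum Zeno effect by environmental decoherence, arXiv:1402.4365.
\end{thebibliography}

\end{document}
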